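\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{innerrestate}{Theorem}
\newenvironment{restate}[1]{\renewcommand\theinnerrestate{#1}\innerrestate}{\endinnerrestate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}

\title{General Apolar Algebras and the Koszul Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02, 16S37, 13E10; Secondary: 15A75}
\keywords{Koszul algebras, compressed algebras, level algebras, inverse systems, alternating forms}

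\begin{document}

\begin{abstract}
We determine when the Artinian algebra apolar to a very general collection of forms in $n$ variables is Koszul. The answer was known for quadrics and for a single cubic. We show that the algebra apolar to $t\geq 1$ very general cubics and $q\geq 0$ very general quadrics is Koszul if and only if
\[ nt+q\leq \frac{n^2}{4} \qquad\text{or}\qquad (n,t,q)=(3,1,0). \]
Since a general form of higher degree rules out the Koszul property, this completes the classification. We also prove that, for $n\geq 7$, the skew-commutative algebra apolar to $t$ very general alternating $3$-forms is Koszul if and only if $t\leq n/4$. Both theorems come from a degeneration to a trivial extension of a Gorenstein algebra of socle degree two.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a polynomial ring in $n$ variables over $\C$, acting by differentiation on a second polynomial ring $D$. By Macaulay duality, every graded Artinian quotient of $S$ is the \textit{apolar algebra} $R=S/\Ann(F_1,\ldots,F_r)$ of a collection of forms in $D$. If we fix the degrees and choose the forms generally, we obtain the compressed algebras of Iarrobino \cite{Ia} and Fr\"oberg--Laksov \cite{FLa}. Recall that $R$ is \textit{Koszul} when its residue field has a linear free resolution. Which of these general algebras are Koszul?

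Two cases have long been understood. In 2001, Conca, Rossi, and Valla treated a single cubic.

\begin{thm}[Conca, Rossi, Valla, \cite{CRV}]\label{thm:CRV}
The apolar algebra of a general cubic in $n\geq 3$ variables is Koszul.
\end{thm}

In 2002, Fr\"oberg and L\"ofwall settled socle degree two; the parallel statement for points is due to Conca, Trung, and Valla \cite{CTV}. In the language of apolarity the result is as follows.

\begin{thm}[Fr\"oberg, L\"ofwall, \cite{FLo}]\label{thm:FL}
The apolar algebra of $q\geq 1$ very general quadrics in $n$ variables is Koszul if and only if $q\leq n^2/4$.
\end{thm}

A general form of degree at least four is annihilated by no quadric, so only socle degree three remains. This degree is homologically exceptional. It is the degree of B\o gvad's Gorenstein rings with transcendental Poincar\'e series \cite{Bo}, and it is excluded from the theorems of Rossi--\c{S}ega \cite{RS} and Kustin--\c{S}ega--Vraciu \cite{KSV} on Poincar\'e series of compressed rings. To our knowledge, the question was open already for two cubics. The usual methods do not apply there: such an algebra has neither a Koszul filtration nor a Gr\"obner basis of quadrics (Example \ref{eg:nofiltration}).

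We answer the question for every collection of cubics and quadrics. Section \ref{sec:background} collects what we need about apolarity and Koszul algebras. In Section \ref{sec:special}, we construct a special Koszul algebra with Hilbert function $(1,a+b,ab,t)$. Its cubics have far too few derivatives to be general, but in Section \ref{sec:degeneration} we show that it is a limit of general apolar algebras. In Section \ref{sec:obstruction}, we match the resulting range with a numerical obstruction and obtain

\begin{restate}{\ref{thm:main}}
Let $t\geq 1$ and $q\geq 0$. The apolar algebra of $t$ very general cubics and $q$ very general quadrics in $n$ variables is Koszul if and only if
\[ nt+q\leq \frac{n^2}{4}\qquad\text{or}\qquad (n,t,q)=(3,1,0).\]
\end{restate}

In particular, a very general level algebra of socle degree three, type $t$, and embedding dimension $n\geq 4$ is Koszul exactly when $t\leq n/4$. Our construction also works over an exterior algebra, where it gives

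\begin{restate}{\ref{thm:alt}}
Let $n\geq 7$ and $t\geq 1$. The apolar algebra of $t$ very general alternating $3$-forms in $n$ variables is Koszul if and only if $t\leq n/4$.
\end{restate}

For $t=1$ these algebras have the shape of cohomology rings of closed oriented $3$-manifolds. The closest earlier work here is that of Berceanu and Papadima \cite{BP} on a generic form in an odd number of variables, and that of Roos \cite{Ro} on forms in few variables. In Section \ref{sec:examples}, we write down an explicit Koszul algebra on the boundary of the range, show that the hypothesis $n\geq 7$ cannot be weakened to $n\geq 6$, and list the first Betti numbers of closed oriented $3$-manifolds with Koszul cohomology. A table at the end records the classification.

\section{Background}\label{sec:background}

We treat two cases at once. Let $D_1$ be a complex vector space of dimension $n$ and $S_1$ its dual. In the \textit{symmetric case}, $D$ and $S$ are the symmetric algebras on $D_1$ and $S_1$. In the \textit{alternating case}, they are the exterior algebras. In both, $S$ acts on $D$: an element $x\in S_1$ acts as a derivation $F\mapsto x\circ F$, with the usual sign rule in the alternating case. The pairings $S_j\times D_j\to\C$ are perfect. We call elements of $D_2$ \textit{quadrics} and elements of $D_3$ \textit{cubics}. A \textit{very general} point of an irreducible variety is one outside a countable union of proper closed subsets.

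Let $R$ be a graded quotient of $S$. A finitely generated graded $R$-module $N$ has a \textit{linear resolution} if $\Tor_i^R(\C,N)$ is concentrated in degree $i$ for every $i$. In that case the kernel of a minimal free cover of $N$ has the form $N'(-1)$, where $N'$ again has a linear resolution. The algebra $R$ is \textit{Koszul} if $\C$ has a linear resolution. The defining ideal of a Koszul algebra is generated in degrees at most two, and its Hilbert series $H_R$ satisfies
\begin{equation}\label{eq:series}
\sum_{i\geq 0}\dim\Tor_i^R(\C,\C)\,z^i=\frac{1}{H_R(-z)}.
\end{equation}
We refer to \cite{PP} for these facts. The next two lemmas are also standard; see \cite{Gu} for the first and \cite[Chapter 2]{PP} for the second. We include proofs that cover both cases.

\begin{lem}\label{lem:extension}
Let $R=B\oplus J$, where $B$ is a Koszul graded subalgebra and $J$ is a graded ideal with $J^2=0$. If $J\cong M(-1)$ for a $B$-module $M$ with a linear resolution, then $R$ is Koszul.
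\end{lem}

\begin{proof}
Regard $B$-modules as $R$-modules through $B=R/J$. We show by induction on $i$ that $\Tor_i^R(\C,N)$ is concentrated in degree $i$ whenever $N$ has a linear resolution over $B$. This is clear for $i=0$. For $i>0$, it holds for $N=B$, because $\Tor_i^R(\C,B)\cong\Tor_{i-1}^R(\C,M)(-1)$. For arbitrary $N$ it follows from the long exact sequence of a minimal cover
\[0\to N'(-1)\to B^{p}\to N\to 0.\]
Now take $N=\C$.
\end{proof}

\begin{lem}\label{lem:socle}
Let $R\to R'$ be a surjection of graded algebras whose kernel is concentrated in degree two. If $R$ is Koszul, then so is $R'$.
\end{lem}

\begin{proof}
The kernel is a direct sum of copies of $\C(-2)$, so $\Tor_j^R(R',\C)$ is concentrated in degree $j+1$ for $j\geq 1$. Consider the spectral sequence
\[E^2_{i,j}=\Tor_i^{R'}\bigl(\C,\Tor_j^R(R',\C)\bigr)\Longrightarrow \Tor_{i+j}^R(\C,\C).\]
We show by induction on $i$ that $E^2_{i,0}=\Tor_i^{R'}(\C,\C)$ is concentrated in degree $i$. The differentials leaving this position land in subquotients of $E^2_{i-r,r-1}$ with $r\geq 2$, and by induction these are concentrated in degree $i$. So is $E^\infty_{i,0}$, since $R$ is Koszul.
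\end{proof}

For a subspace $T\subseteq D_3$, let $\partial T\subseteq D_2$ be the span of all $x\circ F$ with $x\in S_1$ and $F\in T$. If $\partial T\subseteq K\subseteq D_2$, then $K^\perp\oplus T^\perp\oplus S_{\geq 4}$ is an ideal of $S$. We denote the quotient by $R(K,T)$. Its Hilbert function is $(1,n,\dim K,\dim T)$.

\begin{dfn}
A collection of $t\geq 1$ cubics $F_i$ and $q\geq 0$ quadrics $G_j$ is \textit{independent} if the space $K=\partial T+\langle G_1,\ldots,G_q\rangle$, where $T=\langle F_1,\ldots,F_t\rangle$, has dimension $nt+q$.
\end{dfn}

Independent collections form an open subset of $D_3^t\times D_2^q$. For such a collection, no nonzero linear form annihilates $F_1$. Hence its apolar algebra is $R(K,T)$, with Hilbert function $(1,n,nt+q,t)$.

\begin{lem}\label{lem:family}
Let $Y$ be an irreducible variety. Let $K_y\subseteq D_2$ and $T_y\subseteq D_3$ be the fibers of subbundles of $Y\times D_2$ and $Y\times D_3$, with $\partial T_y\subseteq K_y$ for all $y$. If $R(K_y,T_y)$ is Koszul for one $y\in Y$, then it is Koszul for very general $y\in Y$.
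\end{lem}

\begin{proof}
In each internal degree $j$, the normalized bar complexes of these algebras form a finite complex of vector bundles on $Y$. Therefore $\dim\Tor_i(\C,\C)_j$ is upper semicontinuous in $y$. For each pair $i\neq j$, it vanishes on a nonempty open set.
\end{proof}

Finally, we recall the Hilbert function of a general level algebra.

\begin{thm}[Iarrobino \cite{Ia}; Fr\"oberg, Laksov \cite{FLa}]\label{thm:compressed}
In the symmetric case, the apolar algebra $R$ of $t$ general forms of degree $s$ satisfies
\[\dim R_j=\min\{\dim S_j,\ t\dim S_{s-j}\}\qquad\text{for }0\leq j\leq s.\]
\end{thm}

For $s\geq 4$ this gives $R_1=S_1$ and $R_2=S_2$. Thus no collection containing a general form of degree at least four has a Koszul apolar algebra.

\section{Properties of a special algebra}\label{sec:special}

Fix integers $t,m,b$ with $t\geq 1$ and $1\leq m<b$. In the alternating case, assume that $b$ is even. Put
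\[a=t+m,\qquad n=a+b.\]
Write $D_1=U\oplus V\oplus W$, with bases
\[u_1,\ldots,u_t,\qquad v_1,\ldots,v_m,\qquad w_1,\ldots,w_b,\]
and let $z_i,y_j,x_k\in S_1$ be dual to $u_i,v_j,w_k$, respectively. Products such as $VW$ are taken in $D$.

Choose a nondegenerate quadric $Q$ in $w_1,\ldots,w_b$. Let $S'\subseteq S$ be the subalgebra generated by the $x_k$, and put $B=S'/\Ann_{S'}(Q)$. Then $B$ has Hilbert function $(1,b,1)$, and the multiplication $B_1\times B_1\to B_2$ is a perfect pairing. The following property of $B$ is well known; see \cite{AIS} for much more about modules over such rings.

\begin{prop}\label{prop:B}
For every subspace $X\subseteq B_1$, the $B$-module $B/(X)$ has a linear resolution. In particular, $B$ is Koszul.
\end{prop}

\begin{proof}
We check that the ideals $(X)$ form a Koszul filtration in the sense of \cite{CTV}. Suppose $X=X'\oplus\C x$ with $x\neq 0$. Every nonzero linear form generates an ideal containing $B_2$. Hence, if $X'\neq 0$, then $(X'):x=(B_1)$. If $X'=0$, then $0:x$ contains $b-1\geq 1$ independent linear forms, so it is generated by them. In either case $(X'):x=(X'')$ for a subspace $X''\subseteq B_1$, and there is an exact sequence
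\[0\to \bigl(B/(X'')\bigr)(-1)\to B/(X')\to B/(X)\to 0.\]
Induction on $i$, and for fixed $i$ on $\dim X$, shows that $\Tor_i^B(\C,B/(X))$ is concentrated in degree $i$.
\end{proof}

Now set
\[\varphi=x_1y_1+\cdots+x_my_m\in S_2,\qquad H=\{A\in VW:\varphi\circ A=0\},\]
so that $\dim H=mb-1$. Define
\[K_0=\C Q\oplus UW\oplus H,\qquad T_0=\langle u_1Q,\ldots,u_tQ\rangle.\]
We have $\partial T_0=\C Q\oplus UW\subseteq K_0$ and $\dim K_0=1+tb+(mb-1)=ab$.

\begin{thm}\label{thm:special}
The algebra $R(K_0,T_0)$ is Koszul, with Hilbert function $(1,n,ab,t)$.
\end{thm}

\begin{proof}
Let $I_0\subseteq S$ be generated by $\Ann_{S'}(Q)$, by the square of the ideal $(z_1,\ldots,z_t,y_1,\ldots,y_m)$, and by $\varphi$. Then $S/I_0=B\oplus J$, where $J^2=0$ and $J\cong M(-1)$ for
\[M=B^{t}\oplus\bigl(B^m/B\xi\bigr),\qquad \xi=(x_1,\ldots,x_m)\in B^m.\]
Let $X\subseteq B_1$ be the space of linear forms that annihilate $x_1,\ldots,x_m$. Its dimension is $b-m\geq 1$. So $(X)$ contains $B_2$ and is the full annihilator of $\xi$. This gives an exact sequence
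\[0\to \bigl(B/(X)\bigr)(-1)\to B^{a}\to M\to 0.\]
By Proposition \ref{prop:B}, $M$ has a linear resolution. By Lemma \ref{lem:extension}, $S/I_0$ is Koszul.

Since $B/(X)$ has Hilbert function $(1,m)$, the module $M$ has Hilbert function $(a,ab-1,t)$. Therefore $S/I_0$ has Hilbert function $(1,n,ab,t)$. Each listed generator of $I_0$ annihilates $K_0$ and $T_0$, so $S/I_0$ surjects onto $R(K_0,T_0)$. The two Hilbert functions agree, and the surjection is an isomorphism.
\end{proof}

\section{A Koszul degeneration for a collection of cubics}\label{sec:degeneration}

We keep the notation of Section \ref{sec:special}. The cubics $u_iQ$ have only $tb+1$ independent derivatives. We will perturb them so that the missing derivatives appear to first order and fall inside $K_0$. Call the triple $(t,m,b)$ \textit{admissible} if $nt\leq ab$ and one of the following holds:
\begin{enumerate}[label=(\roman*)]
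\item we are in the symmetric case and $a\leq b$;
\item we are in the alternating case, $a\leq b$, and $m\geq 2$;
\item we are in the alternating case and $(t,m,b)=(2,3,4)$.
\end{enumerate}

\begin{lem}\label{lem:C}
If $(t,m,b)$ is admissible, then there are cubics $C_1,\ldots,C_t\in VVW$ such that the $mt$ quadrics $y_j\circ C_i$ are linearly independent and lie in $H$.
\end{lem}

\begin{proof}
Note that $v_jw_k\in H$ whenever $j\neq k$. In cases (i) and (ii) we have $m+t\leq b$. Put $W'=\langle w_{m+1},\ldots,w_{m+t}\rangle$, so that $VW'\subseteq H$.

In case (i), and in case (ii) with $m$ even, choose a nondegenerate quadric $\Omega$ in $v_1,\ldots,v_m$ and put $C_i=\Omega w_{m+i}$. The quadrics $y_j\circ C_i$ form a basis of $VW'$.

Next suppose that we are in case (ii) with $m$ odd. Let $\Omega$ be a nondegenerate quadric in $v_4,\ldots,v_m$, with $\Omega=0$ if $m=3$. If $t\geq 2$, choose endomorphisms $\beta,\gamma$ of $W'$ such that $\beta\gamma-\gamma\beta$ is invertible. For instance, take $\beta$ diagonal with distinct eigenvalues and $\gamma$ a cyclic permutation of the basis. For $w\in W'$, put
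\[C(w)=\Omega w+v_1v_2w+v_2v_3\beta(w)+v_3v_1\gamma(w),\]
and let $C_i=C(w_{m+i})$. All $y_j\circ C_i$ lie in $VW'$. Suppose that $\sum_j y_j\circ C(f_j)=0$ with $f_j\in W'$. The coefficients of $v_4,\ldots,v_m$ give $f_j=0$ for $j\geq 4$. Those of $v_1,v_2,v_3$ give
\[f_2=\gamma(f_3),\qquad f_1=\beta(f_3),\qquad \beta(f_2)=\gamma(f_1).\]
Thus $(\beta\gamma-\gamma\beta)(f_3)=0$, and all $f_j$ vanish. If $t=1$, take instead
\[C_1=\Omega w_{m+1}+v_1v_2w_{m+1}+v_2v_3w_1.\]
Applying $y_1,y_2,y_3$ gives $v_2w_{m+1}$, $v_3w_1-v_1w_{m+1}$, and $-v_2w_1$. The other $y_j$ give a basis of $\langle v_4,\ldots,v_m\rangle w_{m+1}$. These quadrics are independent and lie in $H$.

In case (iii), take $C_1=v_1v_2w_4+v_2v_3w_1$ and $C_2=v_1v_2w_3+v_3v_1w_2$. The six quadrics are
\[v_2w_4,\quad v_3w_1-v_1w_4,\quad -v_2w_1,\quad v_2w_3-v_3w_2,\quad -v_1w_3,\quad v_1w_2.\]
They lie in $H$, and no two of them share a monomial.
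\end{proof}

Fix an admissible triple and cubics $C_i$ as in the lemma. Write $H=H'\oplus H''$, where $H'$ is spanned by the $y_j\circ C_i$. The inequality $nt\leq ab$ is equivalent to $mt+t^2\leq mb$, so
\[\dim H''=mb-1-mt\geq t^2-1.\]
Hence there are quadrics $A_{ij}\in H''$, for $1\leq i,j\leq t$, such that the linear map $A(Z)=\sum_{i,j}Z_{ij}A_{ij}$ on $t\times t$ matrices has exactly the scalar matrices as its kernel. For $\e\in\C$, define
\begin{equation}\label{eq:F}
F_i(\e)=u_iQ+\e\Bigl(C_i+\sum_{j=1}^t u_jA_{ij}\Bigr),\qquad T_\e=\langle F_1(\e),\ldots,F_t(\e)\rangle.
\end{equation}

\begin{lem}\label{lem:limit}
There are quadrics $P_1(\e),\ldots,P_{nt}(\e)$, polynomial in $\e$, which span $\partial T_\e$ for every $\e\neq 0$ and whose values at $\e=0$ are linearly independent elements of $K_0$.
\end{lem}

\begin{proof}
We divide the derivatives into three groups.

First take the $bt$ quadrics $x_k\circ F_i(\e)$. Their values at $\e=0$ are $\pm u_i(x_k\circ Q)$. These form a basis of $UW$, because $Q$ is nondegenerate.

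Second take the $mt$ quadrics
\[\e^{-1}\,y_j\circ F_i(\e)=y_j\circ C_i\pm\sum_{l=1}^t u_l\,(y_j\circ A_{il}).\]
They do not depend on $\e$, and modulo $UW$ they form a basis of $H'$.

Third, for every $t\times t$ matrix $Z$ we have
\[\sum_{i,j}Z_{ij}\,z_j\circ F_i(\e)=\tr(Z)\,Q+\e A(Z).\]
So for $\e\neq 0$, the quadrics $z_j\circ F_i(\e)$ span the fixed space $\C Q\oplus\operatorname{im}A$. This space has dimension $t^2$ and lies in $\C Q\oplus H''$. Take a basis of it.

We have chosen $bt+mt+t^2=nt$ quadrics, and they span $\partial T_\e$ for $\e\neq0$. Their values at $\e=0$ are independent elements of $K_0=\C Q\oplus UW\oplus H'\oplus H''$.
\end{proof}

\begin{thm}\label{thm:degeneration}
Let $(t,m,b)$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item If $0\leq q\leq ab-nt$, then a very general collection of $t$ cubics and $q$ quadrics is independent and has a Koszul apolar algebra.
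\item The cubics $F_1(1),\ldots,F_t(1)$ form an independent collection with a Koszul apolar algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Put $r=ab-nt$. Extend $P_1(0),\ldots,P_{nt}(0)$ to a basis of $K_0$ by quadrics $G_1,\ldots,G_r$, and let
\[K_\e=\langle P_1(\e),\ldots,P_{nt}(\e),G_1,\ldots,G_r\rangle.\]
On a Zariski open neighborhood $Y$ of $0$ in the affine line, $\dim K_\e=ab$ and $\dim T_\e=t$. Moreover, $\partial T_\e\subseteq K_\e$ for all $\e$. By Theorem \ref{thm:special} and Lemma \ref{lem:family}, there is a nonzero $\e\in Y$ for which $R(K_\e,T_\e)$ is Koszul.

For this $\e$ and any $q\leq r$, the collection $F_1(\e),\ldots,F_t(\e),G_1,\ldots,G_q$ is independent. Its apolar algebra is a quotient of $R(K_\e,T_\e)$ by an ideal concentrated in degree two, so it is Koszul by Lemma \ref{lem:socle}. Applying Lemma \ref{lem:family} to the irreducible variety of independent collections proves (a).

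For (b), take $q=0$. Multiplying all $u_i$ and $v_j$ by $\e$ carries $F_i(1)$ to $\e F_i(\e)$, so the two collections have isomorphic apolar algebras.
\end{proof}

It remains to choose the sizes of the two halves $U\oplus V$ and $W$.

\begin{cor}\label{cor:positive}
Let $t\geq 1$ and $q\geq 0$.
\begin{enumerate}[label=(\alph*)]
\item In the symmetric case, if $nt+q\leq n^2/4$, then $t$ very general cubics and $q$ very general quadrics have a Koszul apolar algebra.
\item In the alternating case, if $n\geq 7$ and $t\leq n/4$, then $t$ very general cubics have a Koszul apolar algebra.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take $a=\lfloor n/2\rfloor$, $b=\lceil n/2\rceil$, and $m=a-t$. Then $nt+q\leq\lfloor n^2/4\rfloor=ab$. This forces $t<a$, so $1\leq m<b$ and the triple is admissible.

For (b), let $k=\lfloor n/4\rfloor$, so that $t\leq k$. Choose $a$ and $b$ from the following table, and put $m=a-t$.
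\[
\begin{array}{c|cccc}
n & 4k & 4k+1 & 4k+2 & 4k+3\\ \hline
a & 2k & 2k-1 & 2k & 2k+1\\
b & 2k & 2k+2 & 2k+2 & 2k+2\\
ab-nk & 0 & k-2 & 2k & 3k+2
\end{array}
\]
Since $n\geq 7$, we have $k\geq 2$ in the first three columns and $k\geq 1$ in the last. Thus $b$ is even, $a\leq b$, and $nt\leq ab$. Also $m\geq 2$, except when $(n,t)=(9,2)$. In that case we use the admissible triple $(2,3,4)$ instead.
\end{proof}

\section{A numerical obstruction and the classification}\label{sec:obstruction}

The converse comes from the positivity of the series \eqref{eq:series}, as it does in \cite{CTV,FLo}. Our denominator is a cubic polynomial, and we treat it with the Vivanti--Pringsheim theorem, as Rice does for generic lines \cite{Ri}. That theorem says that a power series with nonnegative coefficients and radius of convergence $0<\rho<\infty$ is singular at $z=\rho$ \cite[Chapter 8]{Re}.

\begin{lem}\label{lem:numerical}
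Let $R$ be a Koszul algebra with Hilbert function $(1,n,h,t)$, where $t\geq 1$, and put $\kappa=h-n^2/4$. If $\kappa>0$, then $\kappa\geq 3/4$ and
\begin{equation}\label{eq:obstruction}
t\geq \frac{3n}{8}-\frac{27}{64n}+\frac n3\Bigl(\kappa-\frac34\Bigr).
\end{equation}
\end{lem}

\begin{proof}
The bound $\kappa\geq 3/4$ holds because $h$ is an integer. Write
\[1-nz+hz^2-tz^3=(1-\lambda_1z)(1-\lambda_2z)(1-\lambda_3z),\qquad \lambda=\max_i|\lambda_i|.\]
By \eqref{eq:series} and the Vivanti--Pringsheim theorem, $\lambda$ is one of the $\lambda_i$. Their sum is $n$, so $\lambda\geq n/3$. With $x=n/2-\lambda$, we obtain
\begin{align*}
t=\lambda^3-n\lambda^2+h\lambda&=\lambda x^2+\frac34\lambda+\lambda\Bigl(\kappa-\frac34\Bigr)\\
&\geq \frac n3x^2-\frac34x+\frac{3n}{8}+\frac n3\Bigl(\kappa-\frac34\Bigr).
\end{align*}
The minimum of $nx^2/3-3x/4$ over real $x$ is $-27/(64n)$.
\end{proof}

\begin{thm}\label{thm:main}
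Let $t\geq 1$ and $q\geq 0$. In the symmetric case, the apolar algebra $R$ of $t$ very general cubics and $q$ very general quadrics in $n$ variables is Koszul if and only if
\[ nt+q\leq \frac{n^2}{4}\qquad\text{or}\qquad (n,t,q)=(3,1,0).\]
\end{thm}

\begin{proof}
The first range is Corollary \ref{cor:positive}(a). The case $(3,1,0)$ is part of Theorem \ref{thm:CRV}.

Conversely, suppose that $R$ is Koszul and $nt+q>n^2/4$. By Theorem \ref{thm:compressed}, $R$ has Hilbert function $(1,n,h,t')$, where
\[h=\min\Bigl\{nt+q,\binom{n+1}{2}\Bigr\},\qquad t'=\min\Bigl\{t,\binom{n+2}{3}\Bigr\}.\]
The defining ideal has height $n$ and is generated by quadrics, so it contains at least $n$ independent quadrics. Hence $h\leq\binom n2$. It follows that $h=nt+q$, that $t'=t$, and that $n\geq 3$. With $\kappa=h-n^2/4$, we have
\[t\leq\frac hn=\frac n4+\frac{3}{4n}+\frac1n\Bigl(\kappa-\frac34\Bigr).\]
Comparing this with \eqref{eq:obstruction} gives
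\[\frac n8+\Bigl(\frac n3-\frac1n\Bigr)\Bigl(\kappa-\frac34\Bigr)\leq\frac{75}{64n}.\]
Thus $n^2\leq 75/8$, so $n=3$. Now $\kappa-3/4=h-3$, and the same inequality reads $\frac23(h-3)\leq\frac1{64}$. Hence $3t+q=h=3$, so $(n,t,q)=(3,1,0)$.
\end{proof}

In the alternating case we do not have Theorem \ref{thm:compressed}, but our degeneration supplies enough information about the Hilbert function.

\begin{thm}\label{thm:alt}
Let $n\geq 7$ and $t\geq 1$. The apolar algebra $R$ of $t$ very general alternating $3$-forms in $n$ variables is Koszul if and only if $t\leq n/4$.
\end{thm}

\begin{proof}
One direction is Corollary \ref{cor:positive}(b). For the other, let $h(t)$ be the largest value of $\dim\partial T$ over spaces $T$ spanned by $t$ cubics. It is attained by general cubics. Write $n=4k+r$ with $0\leq r\leq 3$. We first show that
\begin{equation}\label{eq:next}
h(k+1)>n^2/4.
\end{equation}

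Use the admissible triple chosen for $k$ cubics in the proof of Corollary \ref{cor:positive}(b). Choose $\lfloor a/3\rfloor$ disjoint triples from the basis of $U\oplus V$ and $\lfloor b/3\rfloor$ disjoint triples from the basis of $W$. Let $F$ be the sum of the products of these triples. Then $\partial\langle F\rangle$ is the direct sum of the second exterior powers of their spans, and it has dimension
\[\delta=3\lfloor a/3\rfloor+3\lfloor b/3\rfloor\geq n-4.\]
Since $K_0\subseteq \C Q\oplus(U\oplus V)W$, any element of $\partial\langle F\rangle\cap K_0$ is a multiple of $Q$. But $Q$ has rank $b$, while an element of $\partial\langle F\rangle\cap\bigwedge^2W$ has rank at most $2\lfloor b/3\rfloor<b$. So the intersection is zero. Lemma \ref{lem:limit} now gives $\dim(\partial T_\e+\partial\langle F\rangle)=nk+\delta$ for general $\e$. To prove \eqref{eq:next}, it is therefore enough to check that $\delta>nr/4$. This follows from $\delta\geq n-4$ unless $n=7$, $11$, or $15$. In those cases $\delta=6$, $9$, or $12$, respectively, and the inequality again holds.

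Now suppose that $t\geq k+1$ and that $R$ is Koszul. The defining ideal of $R$ is nonzero and contains no linear form, since a general cubic is independent by Theorem \ref{thm:degeneration} and the proof of Corollary \ref{cor:positive}(b). So the ideal contains a quadric, and $h(t)<\dim D_2$. A proper subspace of $D_2$ does not contain all derivatives of a general cubic. Hence $h(1)<h(2)<\cdots<h(t)$. In particular, the $t$ cubics are linearly independent, and $R$ has Hilbert function $(1,n,h(t),t)$.

Put $\kappa=h(t)-n^2/4$, which is positive by \eqref{eq:next}. If $n$ is even, then $k+1\leq n/4+1$ and $h(k+1)\geq n^2/4+1$. If $n$ is odd, then $k+1\leq n/4+3/4$ and $h(k+1)\geq n^2/4+3/4$. In both cases
\[t\leq k+1+h(t)-h(k+1)\leq\frac n4+\kappa=\frac{n+3}{4}+\Bigl(\kappa-\frac34\Bigr).\]
Since $n/3\geq 1$, comparison with \eqref{eq:obstruction} yields
\[\frac n8\leq\frac34+\frac{27}{64n},\]
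which is false for $n\geq 7$.
\end{proof}

\section{Examples}\label{sec:examples}

We give three examples. The first lies on the boundary $n=4t$.

\begin{eg}
In the symmetric case, take $(t,m,b)=(2,2,4)$ and $Q=w_1^2+w_2^2+w_3^2+w_4^2$. One choice in \eqref{eq:F} gives
\begin{align*}
F_1&=u_1(Q+v_1w_1-v_2w_2)+u_2v_1w_2+(v_1^2+v_2^2)w_3,\\
F_2&=u_2(Q-v_1w_1+v_2w_2)+u_1v_2w_1+(v_1^2+v_2^2)w_4.
\end{align*}
By Theorem \ref{thm:degeneration}(b), the apolar algebra of $F_1,F_2$ is a Koszul level algebra with Hilbert function $(1,8,16,2)$. Its Poincar\'e series is $1/(1-8z+16z^2-2z^3)$.
\end{eg}

\begin{eg}\label{eg:nofiltration}
In the symmetric case, let $R$ be apolar to $t\geq 2$ general cubics $F_i$ and any number of quadrics. For fixed nonzero $x,y\in S_1$, the equations $xy\circ F_i=0$ impose $nt>2n-2$ independent conditions on the cubics. So no product of two nonzero linear forms vanishes in $R$.

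A Koszul filtration \cite{CTV} would contain a nonzero principal ideal $(x)$ for which $0:x$ is generated by linear forms. This is impossible, since $0:x$ contains the socle. Likewise, if the defining ideal had a Gr\"obner basis of quadrics in some coordinates, then the square of the smallest variable would be a leading term, because $R$ is Artinian. Being the smallest quadratic monomial, it would vanish in $R$. This last argument is due to Eisenbud, Reeves, and Totaro \cite{ERT}. Thus neither method applies to the Koszul algebras of Theorem \ref{thm:main} with $t\geq 2$.
\end{eg}

\begin{eg}
A general alternating $3$-form in six variables can be written as $e_1e_2e_3+e_4e_5e_6$; see \cite{Hi}. Every quadric that annihilates it annihilates both summands, so its annihilator needs a cubic generator. Hence Theorem \ref{thm:alt} fails for $n=6$. By Lemma \ref{lem:family}, no independent $3$-form in six variables has a Koszul apolar algebra.

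It follows that a closed connected oriented $3$-manifold $X$ with $b_1(X)=n$ and $H^*(X;\C)$ Koszul exists exactly when $n=3$, $n=5$, or $n\geq 7$. Indeed, by Poincar\'e duality, $H^*(X;\C)$ is generated in degree one exactly when the cup product form is nonzero and independent, and it is then the apolar algebra of that form. There is no such form for $n=0,1,2,4$, and we have just excluded $n=6$. For $n=3,5$, take the product of a circle with a surface of genus one or two. Its cohomology is a tensor product of Koszul algebras, by Proposition \ref{prop:B}. For $n\geq 7$, the form $u_1Q+C_1$ of Theorem \ref{thm:degeneration}(b) can be chosen with integer coefficients. Sullivan \cite{Su} proved that every integral alternating $3$-form is the cup product form of a closed oriented $3$-manifold.
\end{eg}

Our proofs of failure apply on Zariski open sets of collections. On the Koszul side, Lemma \ref{lem:family} gives only a countable intersection of open sets, and we do not know whether ``very general'' can always be replaced by ``general''. The table below records the classification.

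\begin{table}[ht]
\centering
\small
\begin{tabular}{lll}
\toprule
Very general collection & Koszul exactly when & Reference\\
\midrule
$q\geq 1$ quadrics & $q\leq n^2/4$ & Theorem \ref{thm:FL}\\
$t\geq 1$ cubics, $q$ quadrics, $n\leq 3$ & $(n,t,q)=(3,1,0)$ & Theorem \ref{thm:main}\\
$t\geq 1$ cubics, $q$ quadrics, $n\geq 4$ & $nt+q\leq n^2/4$ & Theorem \ref{thm:main}\\
with a polynomial of degree $\geq 4$ & never & Theorem \ref{thm:compressed}\\
$t\geq 1$ alternating $3$-forms, $n\geq 7$ & $t\leq n/4$ & Theorem \ref{thm:alt}\\
\bottomrule
\end{tabular}
\medskip
\caption{Apolar algebras of very general forms in $n$ variables.}
\end{table}

\begin{thebibliography}{99}

\bibitem{AIS} L. L. Avramov, S. B. Iyengar, and L. M. \c{S}ega, Free resolutions over short local rings, \textit{J. Lond. Math. Soc.} 78 (2008), 459--476.

\bibitem{BP} B. Berceanu and \c{S}. Papadima, Cohomologically generic 2-complexes and 3-dimensional Poincar\'e complexes, \textit{Math. Ann.} 298 (1994), 457--480.

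\bibitem{Bo} R. B\o gvad, Gorenstein rings with transcendental Poincar\'e-series, \textit{Math. Scand.} 53 (1983), 5--15.

\bibitem{CRV} A. Conca, M. E. Rossi, and G. Valla, Gr\"obner flags and Gorenstein algebras, \textit{Compositio Math.} 129 (2001), 95--121.

\bibitem{CTV} A. Conca, N. V. Trung, and G. Valla, Koszul property for points in projective spaces, \textit{Math. Scand.} 89 (2001), 201--216.

\bibitem{ERT} D. Eisenbud, A. Reeves, and B. Totaro, Initial ideals, Veronese subrings, and rates of algebras, \textit{Adv. Math.} 109 (1994), 168--187.

\bibitem{FLa} R. Fr\"oberg and D. Laksov, Compressed algebras, in \textit{Complete Intersections (Acireale, 1983)}, Lecture Notes in Math. 1092, Springer, 1984, 121--151.

\bibitem{FLo} R. Fr\"oberg and C. L\"ofwall, Koszul homology and Lie algebras with application to generic forms and points, \textit{Homology Homotopy Appl.} 4 (2002), 227--258.

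\bibitem{Gu} T. H. Gulliksen, Massey operations and the Poincar\'e series of certain local rings, \textit{J. Algebra} 22 (1972), 223--232.

\bibitem{Hi} N. Hitchin, The geometry of three-forms in six dimensions, \textit{J. Differential Geom.} 55 (2000), 547--576.

\bibitem{Ia} A. Iarrobino, Compressed algebras: Artin algebras having given socle degrees and maximal length, \textit{Trans. Amer. Math. Soc.} 285 (1984), 337--378.

\bibitem{KSV} A. R. Kustin, L. M. \c{S}ega, and A. Vraciu, Poincar\'e series of compressed local Artinian rings with odd top socle degree, \textit{J. Algebra} 505 (2018), 383--419.

\bibitem{PP} A. Polishchuk and L. Positselski, \textit{Quadratic Algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Re} R. Remmert, \textit{Theory of Complex Functions}, Graduate Texts in Math. 122, Springer, 1991.

\bibitem{Ri} J. A. Rice, Generic lines in projective space and the Koszul property, arXiv preprint, 2022.

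\bibitem{Ro} J.-E. Roos, Three-dimensional manifolds, skew-Gorenstein rings and their cohomology, \textit{J. Commut. Algebra} 2 (2010), 473--499.

\bibitem{RS} M. E. Rossi and L. M. \c{S}ega, Poincar\'e series of modules over compressed Gorenstein local rings, \textit{Adv. Math.} 259 (2014), 421--447.

\bibitem{Su} D. Sullivan, On the intersection ring of compact three manifolds, \textit{Topology} 14 (1975), 275--277.

\end{thebibliography}

\end{document}
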